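\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sharp Waiting Time for Mean Convex Perturbations]{The Sharp Waiting Time for Regularity of Mean Convex Perturbations under the Level Set Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a mean convex perturbation of a smooth hypersurface in $\R^{n+1}$, $n\ge2$, which adds a small volume $V$ becomes a smooth graph under the level set flow by time $(1+o(1))\tau(V)$, where $\tau(V)$ is the lifespan of a round ball of volume $V$. The constant is optimal. No 2-convexity or noncollapsing is assumed, and no bound on the height, area or curvature of the perturbation. We also show that the result fails if $H\ge0$ is relaxed to $H\ge-\delta$, for any $\delta>0$.
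\end{abstract}

\maketitle

\section{Introduction.}

The level set flow \cite{CGG,ES,I} continues the mean curvature flow through its singularities, and one would like to know when, and how soon, it becomes smooth again. The local regularity theorems of Brakke and White \cite{B,W2,KT,Lah2} answer this when the area of the hypersurface is suitably close to that of a single plane. Lahiri \cite{Lah1} showed that a smooth flow becomes graphical if it starts in a thin slab and is a Lipschitz graph except for a piece of small area.

Mramor \cite[Theorem 1.3]{Mra} found a regularity theorem with no smallness condition on area. He considers a perturbation of a plane which is $\beta$ 2-convex and $\alpha$-noncollapsed, and which is surrounded by a graphical collar with $H>0$. Using the flow with surgery, he shows that the level set flow is a smooth graph at a given short time, provided the enclosed volume $V$ and the height $h$ are suitably restricted in terms of $\alpha$, $\beta$ and the collar. At the end of his Section 5 he points out that small volume alone should in principle suffice, but that his argument only works well for short spikes.

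In this article we prove that small volume does suffice, that 2-convexity and noncollapsing can be dropped, and we find the sharp waiting time. A \emph{domain} is a closed region with smooth boundary. Its boundary is \emph{$r$-regular} at a point if it has interior and exterior tangent balls of radius $r$ there.

\begin{defn}\label{class}
A \emph{background} $(D,U,r)$ consists of a domain $D\subset\R^{n+1}$ with boundary $P$, an open set $U$ such that $P\cap U$ is bounded, and a number $r>0$. Put $U_a=\{x:\dist(x,U^c)>ar\}$. For $\kappa\in(0,\frac12]$, the set $\Sigma=\Sigma(D,U,r,\kappa)$ consists of the boundaries $M$ of domains $K$ satisfying:
\begin{enumerate}
\item local mean convexity: $M\cap U$ is bounded, and $H\ge0$ on it;
\item one-sidedness: $D\cap U\subset K$;
\item control away from the perturbation: $M$ is $r$-regular outside $U_1$, and $H\ge\kappa/r$ on $M\cap(U\setminus U_1)$.
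\end{enumerate}
The \emph{excess} of $M$ is $E=(K\setminus D)\cap U$, and we write $V=|E|$.
\end{defn}

The setting of \cite{Mra} corresponds to a half-space $D$, with $U\setminus U_1$ in the role of the collar. The set $U$ may be an infinite cylinder, so the height is unrestricted. If $D$ is compact and $U=\R^{n+1}$, then $K$ may be any compact mean convex domain containing $D$.

Throughout, $n\ge2$ and $L_t$ is the level set flow of $M$. With $c_0=c_0(n)>0$ fixed in Section 3, let
\[
\tau(V)=\frac1{2n}\Big(\frac V{\omega_{n+1}}\Big)^{\frac2{n+1}},\qquad T_\kappa=\frac{c_0r^2}{\log(1/\kappa)} .
\]
The first is the lifespan of a ball of volume $V$. The second is a time up to which the collar stays mean convex. For $t>0$ we call $L_t$ \emph{$\sigma$-graphical} if it is a smooth embedded hypersurface which agrees in $U_{5/6}$ with the normal graph of a function $f$ on $P\cap U_{3/4}$ satisfying
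\begin{equation}\label{graph}
t^{-1/2}|f|+|\nabla f|+t^{1/2}|\nabla^2f|\le\sigma .
\end{equation}

\begin{thm}\label{main}\textbf{(Regularity from volume, with the sharp waiting time)}
For every background and every $\sigma>0$ there is $\eta>0$ such that, for all $\kappa$ and all $M\in\Sigma(D,U,r,\kappa)$, the level set flow $L_t$ is $\sigma$-graphical whenever
\[
(1+\sigma)\,\tau(V)\le t\le\min\{\eta,T_\kappa\}.
\]
\end{thm}

The factor $1+\sigma$ cannot be replaced by any constant less than $1$, even for perturbations of a plane (Section 7.1). We do not know whether the flow is already graphical at all times slightly greater than $\tau(V)$. Also, $\eta$ is found by compactness and is not explicit.

Theorem \ref{main} is the case $E_2=\emptyset$ of the following statement, in which part of the excess is measured by its Newtonian potential
\[
I(E)=\sup_p\int_E|x-p|^{1-n}\,dx .
\]

\begin{thm}\label{pot}\textbf{(Regularity from volume and potential)}
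For every $\sigma>0$ there is $C=C(n,\sigma)$, and for every background there is $\eta>0$, with the following property. If $M\in\Sigma(D,U,r,\kappa)$ and $E=E_1\cup E_2$ with $E_1,E_2$ measurable, then $L_t$ is $\sigma$-graphical whenever
\[
\max\{(1+\sigma)\,\tau(|E_1|),\ C\,I(E_2)\}\le t\le\min\{\eta,T_\kappa\}.
\]
\end{thm}

One always has $I(E)\le C(n)\tau(|E|)$, but $I(E)$ is much smaller for thin sets. For example, it is $O(h)$ if $E$ lies within distance $h$ of $P\cap U$.

It is natural to ask whether mean convexity can be removed as well. For curves it can. Sobnack and Topping \cite{ST1} prove that a graph enclosing area $A$ over a line obeys gradient estimates after the sharp time $A/\pi$, and they treat nongraphical curves in \cite{ST2}. Theorem \ref{main} is a higher dimensional instance of their principle of delayed regularity. For $n\ge2$, however, the sign of $H$ is essential, even for perturbations confined to a fixed ball.

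\begin{thm}\label{counter}\textbf{(Almost mean convexity is not enough)}
For every $n\ge2$ and $\delta>0$ there is a compact connected domain $Z\subset B_2$ with $|Z|\le\delta$ and $H\ge-\delta$ whose level set flow contains $B_{1/4}$ at some time $t\le\delta$. In particular it survives until time $1/(32n)$.
\end{thm}

As in \cite{Mra}, the regularity theorem has two global consequences.

\begin{cor}\label{rapid}\textbf{(Rapid smoothing)}
Suppose $D$ is compact and $P$ has a smooth flow $P_t$ on $[0,T_1]$. Given $U,r,\kappa$ and $\sigma>0$, there is $V_0>0$ such that if $M\in\Sigma$, $K=D$ outside $U_1$ and $0<V\le V_0$, then $L_t$ is a smooth normal graph over $P_t$ for all $t\in[(1+\sigma)\tau(V),T_1]$.
\end{cor}

\begin{cor}\label{plane}\textbf{(Long time convergence to the plane)}
Let $D=\{x_{n+1}\le0\}$. Given $U,r$ and $\lambda,\sigma>0$, there is $\eta>0$ with the following property. Suppose $M\in\Sigma$, that its outward normal satisfies $\nu\cdot e_{n+1}\ge\lambda$ outside $U_1$, and that $x_{n+1}\to0$ at infinity on $M$. If $0<(1+\sigma)\tau(V)\le\min\{\eta,T_\kappa\}$, then $L_t$ is a smooth entire graph for all $t\ge(1+\sigma)\tau(V)$, and it converges smoothly to $P$ as $t\to\infty$.
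\end{cor}

The proof does not use surgery. For a mean convex flow, the time integral of the total first variation is the volume swept out. Inserting this into the monotonicity formula for varifolds gives area ratios close to $1$ at scales much larger than $\sqrt t$. In a blow-up at scale $\sqrt t$, we show that the background sheet splits off as a static plane and that the rest detaches from it at once. The detached part is compact, and the Minkowski inequality of Agostiniani, Fogagnolo and Mazzieri \cite{AFM} bounds its lifespan. Sharp extinction estimates for closed hypersurfaces have recently been obtained by Choi, Du, Park and Youn \cite{CDPY}; the main work here is the reduction to a closed flow.

\section{Background on Weak Mean Curvature Flows.}

\subsection{The level set flow}
We refer to \cite{CGG,ES,I,HW}. A \emph{weak set flow} is a family of sets with closed spacetime track whose characteristic function is a viscosity subsolution of the level set equation. This property is local and is preserved by finite unions. A smoothly moving domain has it exactly when its outward normal velocity is at most $-H$. The level set flow $F_t(X)$ is the largest weak set flow starting from the closed set $X$.

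For a domain $K$ with boundary $M$, write $K_t=F_t(K)$ and $K'_t=F_t(\overline{K^c})$. Then $K_t\cup K'_t=\R^{n+1}$ and $K_t\cap K'_t=L_t$. These sets do not change at distance greater than $\sqrt{2nt}$ from $M$.

We use the comparison principle in the following form. Let $O$ be bounded and open. If two weak set flows defined near $\overline O$ are disjoint in $\overline O$ initially and disjoint in $\partial O$ at all times, then they remain disjoint in $\overline O$.

\begin{thm}[White \cite{W1}]\label{white}
Let $K$ be a compact set in a Riemannian $(n+1)$-manifold with $F_t(K)\subset\operatorname{int}K$ for $t>0$. Then the measures $\HH^n\llcorner\partial F_t(K)$, $t>0$, form an integral Brakke flow whose spacetime support is the track of the boundaries. Its singular set has parabolic Hausdorff dimension at most $n-1$.
\end{thm}

\subsection{Brakke flows}
We need the following standard facts about integral Brakke flows $\mu_t$ \cite{B,I,E}.
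\begin{enumerate}
\item[(B1)] A sequence with locally bounded masses subconverges to an integral Brakke flow. The spacetime supports converge, and $\iint\phi|H|\,d\mu_tdt$ is lower semicontinuous for continuous $\phi\ge0$.
\item[(B2)] The spacetime support is a weak set flow, and the Gaussian density is at least $1$ on it.
\item[(B3)] If $0\le t-s\le\rho^2/2n$ and $0<d<\rho$, then $\mu_t(B_\rho)\le8\mu_s(B_{2\rho})$ and
\[
\mu_t(B_{\rho-d})\le\mu_s(B_\rho)+C(n)\,d^{-2}(t-s)\,\mu_s(B_{2\rho}).
\]
\item[(B4)] (Brakke's regularity theorem; see also \cite{KT,Lah2}.) If the limit in (B1) is a static plane of multiplicity one on an open time interval, then the convergence is locally smooth and single-sheeted there.
\end{enumerate}

\subsection{Varifolds and the Minkowski inequality}
We identify a rectifiable $n$-varifold with its weight $\mu$, and write $\delta\mu$ for its first variation. For a hypersurface $S$ put $[S]=\HH^n\llcorner S$.

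\begin{lem}[Monotonicity \cite{All}]\label{mono}
For $0<\rho<\ell$,
\[
\frac{\mu(B_\rho(p))}{\rho^n}\le\frac{\mu(B_\ell(p))}{\ell^n}+\frac1n\int_{B_\ell(p)}\max\{\rho,|x-p|\}^{1-n}\,d\|\delta\mu\| .
\]
\end{lem}

\begin{proof}
Take $p=0$ and test with $X=(\max\{\rho,|x|\}^{-n}-\ell^{-n})_+\,x$. Its divergence along any $n$-plane is at least $n\rho^{-n}1_{B_\rho}-n\ell^{-n}1_{B_\ell}$.
\end{proof}

\begin{thm}[Menne {\cite[Theorem 1]{Men}}]\label{menne}
Let $\mu$ be an integral varifold of locally bounded first variation and $S$ a smooth hypersurface. Then the generalized mean curvature of $\mu$ equals the mean curvature of $S$ at $\mu$-almost every point of $S$.
\end{thm}

In particular, if $S$ is properly embedded and $\mu\ge[S]$, then $\mu'=\mu-[S]$ is an integral varifold and
\begin{equation}\label{split}
\|\delta\mu\|=|H_S|\,[S]+\|\delta\mu'\| .
\end{equation}

\begin{thm}[Volumetric Minkowski inequality \cite{AFM}]\label{mink}
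If $Z\subset\R^{n+1}$, $n\ge2$, is a compact domain with $|Z|=\omega_{n+1}R^{n+1}$, then $\int_{\partial Z}|H|\ge n(n+1)\omega_{n+1}R^{n-1}$.
\end{thm}

\section{Localizing the Mean Convex Flow.}

From now on we scale so that $r=1$, and we set $W=U_{1/4}$. In this section $c$ and $C$ depend only on $n$. We begin with pseudolocality for the level set flow.

\begin{lem}\label{pseudo}
There is $\varrho=\varrho(n)<10^{-3}$ with the following property. Suppose $q\in M$ and $M$ is $1$-regular in $B_{1/100}(q)$. Take coordinates $(x,y)\in\R^n\times\R$ centered at $q$, with the outward normal at $q$ pointing up. Then in $\{|x|<\varrho,|y|<\varrho\}$, for $0\le t\le c$,
\[
K_t=\{y\le f_q^+(x,t)\},\qquad K'_t=\{y\ge f_q^-(x,t)\},
\]
where $f_q^-\le f_q^+$ are smooth solutions of graphical mean curvature flow with $|Df_q^\pm|\le\frac1{100}$ and $|D^2f_q^\pm|\le C$.
\end{lem}

\begin{proof}
Suppose first that $M$ is compact. The boundaries of the tracks of $K_t$ and $K'_t$ are the supports of unit-regular integral Brakke flows starting from $M$ \cite[Appendix B]{HW}. By the localized monotonicity formula \cite{E}, their Gaussian densities are close to $1$ in $B_c(q)\times(0,c]$. So they are smooth there \cite{W2}. In a smaller ball, \cite[Theorem 7.5]{CY} gives $|A|\le C$, and \cite{EH2} gives $|\nabla A|\le Ct^{-1/2}$. Hence points move by at most $Ct$ and normals by at most $C\sqrt t$, which proves the claim.

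In general, $K$ is a decreasing intersection of domains $K^i$ with compact boundary which agree with $K$ near $q$. Then $K_t=\bigcap_iF_t(K^i)$, and the graphs converge with their estimates. The same applies to $K'_t$.
\end{proof}

For compact $M$, the nonfattening in the next proposition is an instance of the theorem of Hershkovits and White \cite{HW}. We give a direct argument, which covers noncompact $M$ and yields the time $T_\kappa$.

\begin{prop}\label{loc}
If $c_0$ is small enough, the following hold for $M\in\Sigma$ at times less than $T=3T_\kappa$.
\begin{enumerate}
\item $L_t=\partial K_t$, and $f_q^+=f_q^-$ at all $q\in M\setminus U_{0.92}$. In particular $L_t$ is smooth with $|A|\le C$ outside $U_{0.9}$.
\item $K_t\cap K'_s\cap W=\emptyset$ for $s<t$. Thus in $W$ we have $K_t\subset\operatorname{int}K_s$, and the sets $L_t$ are disjoint.
\item $\mu_t=\HH^n\llcorner L_t$ is an integral Brakke flow whose spacetime support is the track of $L_t$. Its singular set has parabolic dimension at most $n-1$.
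\item For $t_1<t_2$ and Borel $\phi\ge0$ vanishing outside $W$,
\begin{equation}\label{swept}
\int_{t_1}^{t_2}\!\!\int\phi\,|H|\,d\mu_t\,dt\le\int_{K_{t_1}\setminus K_{t_2}}\phi\,dx .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{pseudo} provides a chart at every $q\in M\setminus U_{0.95}$. We may assume $\sqrt{2nT}\ll\varrho$. Then each point of $L_t\setminus U_{0.94}$ lies on the axis of the chart at its nearest point of $M$.

Suppose $w_t\le a^{ij}w_{ij}+b^iw_i+b^0w$ on $B^n_{\varrho/2}\times[0,T]$, with $(a^{ij})\ge0$ and all coefficients bounded by $C$, and that $w\le0$ initially. Comparison with a multiple of $\exp(\lambda(|x|^2-\varrho^2/4)+C_1\lambda^2t)$, where $\lambda=\varrho^2/(8C_1T)$, gives
\begin{equation}\label{gauss}
w(0,t)\le e^{-c/T}\sup w^+ .
\end{equation}
Here $e^{-c/T}=\kappa^{c/3c_0}$, which is as small a multiple of $\kappa$ as we wish. Applying \eqref{gauss} to $w=\kappa-H$ on either graph, we get
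\begin{equation}\label{speed}
\partial_tf_q^\pm(0,t)\le-H\le-\kappa/2\qquad\text{for }q\in M\cap U_{0.05}\setminus U_{0.95}.
\end{equation}

For a short time $\partial K_t$ is smooth in $U_{0.1}$, by Lemma \ref{pseudo} at a small scale. By \eqref{speed} and the strong maximum principle it has $H>0$ near $\overline W$ for small $t>0$. So $K_t\cap K'_0\cap\overline W=\emptyset$ for small $t>0$. The static set $K'_0$ is a weak set flow in $U$, since $H\ge0$ there. By \eqref{speed} and comparison,
\begin{equation}\label{inward}
K_t\cap K'_0\cap\overline W=\emptyset\qquad\text{for }0<t\le T .
\end{equation}
Here and below we compare on the intersection of $W$ with a large ball, outside which nothing in $\overline W$ moves.

Let $\gamma(q)=\sup_{t\le T}(f_q^+-f_q^-)(0,t)$, and let $\Gamma$ be the supremum of $\gamma$ on $M\setminus U_{3/4}$ (zero if this set is empty). If $q\notin U_{2/3}$, the neighboring charts show that $f_q^+-f_q^-\le2\Gamma$ on $B^n_{\varrho/2}$. This difference solves a linear equation, so \eqref{gauss} gives $\gamma(q)\le2e^{-c/T}\Gamma$.

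Now take any $\delta>4\kappa^{-1}e^{-c/T}\Gamma$. By the last bound and \eqref{speed}, $K_t$ and $K'_{t-\delta}$ are disjoint on $\partial W$. By \eqref{inward} and comparison they are disjoint in $\overline W$ for $\delta\le t\le T$. For $q\in M\cap U_{2/3}\setminus U_{0.95}$ this and \eqref{inward} give $f_q^+(0,t)\le f_q^-(0,(t-\delta)_+)$, so $\gamma(q)\le C\delta$. Altogether
\[
\Gamma\le C\kappa^{-1}e^{-c/T}\Gamma\le\Gamma/2 .
\]
Hence $\Gamma=0$, every $\delta>0$ is allowed, and $\gamma\equiv0$. This proves (2), and (1) outside $W$. An interior point of $K_t$ lies in $K_{t'}$ for some $t'>t$. By (2), such a point of $W$ is not in $L_t$. This proves (1).

Statement (3) is local and is clear outside $U_{0.9}$. Inside, it is the local form of Theorem \ref{white} noted in \cite{HW}. One can reduce to the compact case as follows. Fix $T'<T$. Choose a bounded smooth open set $O\subset W$ containing $L_t\cap U_{0.6}$ for $t\le T'$, whose boundary cuts the $L_t$ transversally along the normal trajectories issuing from a closed hypersurface $S$ of $M\cap U_{0.4}\setminus U_{0.5}$. Near $\partial O$, the trajectories give coordinates $S\times(-1,0]\times[0,T']$ on the swept region. In these the Euclidean metric is
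\[
H^2dt^2+g_t,\qquad H^2=-\partial_t\log\sqrt{\det g_t}.
\]
Conversely, any family $g_t$ with $\partial_t\det g_t<0$ defines by these formulas a metric in which the slices move by mean curvature. Interpolate from $g_t$ to $e^{-t}g_S+dz^2$ with a cutoff in $z\in(-1,0]$. Then rescale conformally so that the volume form is the corresponding convex combination of the two volume forms, which is still decreasing. In this way the metric of $O$ can be made a product near $\partial O$, without changing it near the singular set.

Now double $O$. The doubles $\hat K_t$ and $\hat K'_t$ are weak set flows which cover the closed manifold. The domain $\hat K_0$ is smooth and mean convex with no minimal boundary component, so it flows into its interior. By comparison, $F_t(\hat K_0)$ misses $\hat K'_s$ for all $s<t$. Therefore $F_t(\hat K_0)=\hat K_t$, and Theorem \ref{white} applies.

Finally, by (2) the projection of the regular part of the track to $W$ is injective, and its Jacobian with respect to $d\mu_t\,dt$ is $|H|$. The singular set is negligible, so (4) follows from the area formula.
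\end{proof}

\begin{lem}[Lifespan of a detached piece]\label{life}
Let $Q\subset W$ be compact with $K_s\cap\partial Q=\emptyset$. Then $K_t\cap Q=\emptyset$ for $s+\tau(|K_s\cap Q|)<t<3T_\kappa$.
\end{lem}

\begin{proof}
Put $Z_t=K_t\cap Q$ and $|Z_t|=\omega_{n+1}R(t)^{n+1}$. We claim that Theorem \ref{mink} holds for $Z_t$ at almost every $t>s$. At such times the singular set of $\partial Z_t$ is compact and $\HH^{n-1}$-null, and the area ratios of $\partial Z_t$ are bounded by Huisken's monotonicity formula.

Cover the singular set by finitely many balls with $\sum r_i^{n-1}<\epsilon$. Let $\zeta$ be the sum of standard cutoff functions equal to $1$ on these balls. Then $\int|D^2\zeta|\,dx+\int_{\partial Z_t}|D\zeta|=O(\epsilon)$. By the coarea formula and Sard's theorem, some level $\{\zeta=a\}$ with $0<a<1$ is smooth and transverse to $\partial Z_t$, and satisfies
\[
\int_{\{\zeta=a\}}|H|+\HH^{n-1}(\partial Z_t\cap\{\zeta=a\})=O(\epsilon).
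\]
Round off the edge of $Z_t\cup\{\zeta\ge a\}$. This adds to $\int|H|$ at most a fixed multiple of the measure of the edge. Applying Theorem \ref{mink} and letting $\epsilon\to0$ proves the claim.

By \eqref{swept}, $\frac d{dt}|Z_t|\le-n(n+1)\omega_{n+1}R^{n-1}$ almost everywhere. Thus $(R^2)'\le-2n$ while $R>0$. As $R$ is nonincreasing, it vanishes after time $s+R(s)^2/2n$. If $Z_t$ is nonempty then the earlier sets have interior, so the lemma follows.
\end{proof}

\section{Area Bounds from the Swept Volume.}

The flow can only sweep out the excess and a thin layer of $D$. Indeed, fix a compact domain in $D\cap U$ which agrees with $D$ near $P\cap\overline{U_{1/5}}$. Its flow is smooth for a short time and stays inside $K_t$. Let $P_s$ be the part of its boundary that issues from $P$. Points of $D\cap W$ far from $P$ stay in $K_t$. So for small $t$, depending only on the background,
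\begin{equation}\label{layer}
(K\setminus K_t)\cap W\subset E\cup\bigcup_{s\le t}P_s .
\end{equation}

Let $v_0=\omega_{n+1}(2n)^{(n+1)/2}$, so that $\tau(v_0)=1$.

\begin{prop}\label{area}
Given a background, $a,\beta\in(0,1)$ and $\Lambda\ge1$, there is $\eta>0$ with the following property. Suppose $M\in\Sigma$, $0<t\le\min\{\eta,T_\kappa\}$, and $E=E_1\cup E_2$ with $\tau(|E_1|)\le t$ and $I(E_2)\le\beta t$. Then for every $p\in U_{2/3}$ there is $s\in(0,at)$ such that
\[
\mu_s(B_\rho(p))\le(\omega_n+2\epsilon)\rho^n\quad\text{for }\Lambda\sqrt t\le\rho\le2\Lambda\sqrt t,\qquad\text{where }\epsilon=\frac{\beta+v_0\Lambda^{1-n}}a .
\]
\end{prop}

\begin{proof}
Suppose there are counterexamples $M^j,t_j,p_j$ with $t_j\to0$. Fix a smooth cutoff $\chi$ with bounded gradient, equal to $1$ on $U_{1/2}$ and supported in $U_{1/3}$. Put
\[
\phi_j=\chi\cdot\max\{\Lambda\sqrt{t_j},|x-p_j|\}^{1-n}.
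\]
The hypotheses give $\int_{E^j}\phi_j\le\epsilon at_j$. By \eqref{swept} and \eqref{layer}, there is $s_j\in(0,at_j)$ such that $\mu_j=\mu^j_{s_j}$ satisfies
\begin{equation}\label{goodtime}
\int\phi_j\,d\|\delta\mu_j\|\le\epsilon+\sup_{s\le t_j}\int_{P_s}\phi_j|H| .
\end{equation}
We will show that $s_j$ has the required property for large $j$.

First consider the collar. The volume of $E^j$ in unit balls tends to zero uniformly. At a point of $M^j\cap U_{1/5}\setminus U_1$, the exterior tangent ball of radius $\frac1{10}$ misses $D$, and the interior one lies in $D\cup E^j$. So these points approach $P\cap U$ uniformly. By Proposition \ref{loc}(1), the measures $\mu_j$ have uniformly bounded support and mass in $W\setminus\overline{U_{3/4}}$, and any limit of them is at most $[P]$ there.

The varifold $\chi\mu_j$ has compact support. Lemma \ref{mono} with $\ell\to\infty$ gives
\begin{equation}\label{global}
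\frac{(\chi\mu_j)(B_\rho(p_j))}{\rho^n}\le\frac1n\int\max\{\rho,|x-p_j|\}^{1-n}\big(\chi\,d\|\delta\mu_j\|+|D\chi|\,d\mu_j\big).
\end{equation}
If $|p_j|\to\infty$, the right side is at most $\epsilon/n+o(1)$ for $\rho\ge\Lambda\sqrt{t_j}$, and we are done. So assume $p_j\to p$, and put $\phi=\chi|x-p|^{1-n}$. The kernels $\phi_j$ are uniformly integrable on the $P_s$, so the right side of \eqref{goodtime} tends to $\epsilon+\int_P\phi|H_P|$.

By \eqref{goodtime}, \eqref{global} and Allard's compactness theorem, $\mu_j$ subconverges in $\{\chi>0\}$ to an integral varifold $\mu$ of locally bounded first variation. Since $K^j_{s_j}\to D$ in $L^1_{\rm loc}(W)$, lower semicontinuity of perimeter gives $\mu\ge[P]$. The difference $\mu'=\mu-[P]$ vanishes in the collar, so it extends by zero to $\R^{n+1}$.

By \eqref{split}, the sheet $P$ accounts for the whole term $\int_P\phi|H_P|$. More precisely, fix $R$ with $P\cap U\subset B_R(p)$. Lower semicontinuity of the first variation, used once on $\{\chi>0\}$ and once on its intersection with $\{\ell<|x-p|<R\}$, gives
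\begin{gather}
\int|x-p|^{1-n}\,d\|\delta\mu'\|\le\epsilon,\label{b1}\\
\limsup_j\int_{\{|x-p|\le\ell\}\cup\{|x-p|\ge R\}}\phi_j\,d\|\delta\mu_j\|\le\epsilon+C\ell\label{b2}
\end{gather}
for small $\ell>0$, with $C$ depending on the background.

We now descend through the scales. Letting $j\to\infty$ in \eqref{global} and using \eqref{b2}, we get $\limsup_{\rho\to\infty}\rho^{-n}\mu'(B_\rho(p))\le\epsilon/n$. Lemma \ref{mono} and \eqref{b1} then give $\rho^{-n}\mu'(B_\rho(p))\le2\epsilon/n$ for all $\rho$. Hence
\[
\limsup_j\,(\ell/2)^{-n}\mu_j(B_{\ell/2}(p_j))\le\omega_n+2\epsilon/n+C\ell .
\]
Finally apply Lemma \ref{mono} to $\mu_j$, and use \eqref{b2} again. Uniformly in $\rho\in[\Lambda\sqrt{t_j},\ell/2]$,
\[
\rho^{-n}\mu_j(B_\rho(p_j))\le\omega_n+3\epsilon/n+C\ell+o(1).
\]
Since $3/n<2$, this is a contradiction for small $\ell$ and large $j$.
\end{proof}

\section{The Regularity Theorem.}

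In this section we prove Theorem \ref{pot}, and with it Theorem \ref{main}. We may assume $\sigma\le\frac14$. It suffices to prove the following under the hypotheses of the theorem.
\begin{enumerate}
\item[$(*)$] For each $p\in L_t\cap U_{2/3}$, the set $L_t\cap B_{\sqrt t}(p)$ is a smooth normal graph over part of $P$ satisfying \eqref{graph}.
\end{enumerate}
Indeed, $L_t$ is then smooth everywhere by Proposition \ref{loc}(1). Consider the normal segment of length $2\sqrt t$ centered at a point of $P\cap U_{3/4}$. By $(*)$ it meets $L_t$ at most once. Its inner endpoint is in $K_t$ by \eqref{layer}. If it missed $L_t$, its outer endpoint would be in $K_t$ too. As $L_t\cap U_{2/3}$ lies within $\sigma\sqrt t$ of $P$, the set $K_t\setminus D$ would then contain a ball of fixed radius in $W$. This ball lies in $E$, which is impossible for small $\eta$.

\subsection*{Step 1: The limit flow}
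Suppose $(*)$ fails with $C=j$ for every $j\ge2$. Then for each $j$, some background has counterexamples $(M^j,t_j,p_j)$ with $t_j$ arbitrarily small. Rescale parabolically so that $p_j=0$ and $t_j=1$. Denote the rescaled objects by $K^j_s,L^j_s,\mu^j_s$ for $0\le s\le2$, and by $D^j,P^j,E^j,W^j$. By Proposition \ref{area} and \eqref{layer}, we can choose $t_j$ so small that:
\begin{enumerate}
\item[(a)] for all integers $2\le i,m\le j$ there is $s<1/i$ such that
\[
\mu^j_s(B_\rho)\le\big(\omega_n+2i(j^{-1}+v_0m^{1-n})\big)\rho^n\qquad\text{for }m\le\rho\le2m;
\]
\item[(b)] $B_j\subset W^j$, $P^j$ is $j$-regular in $W^j$, and $(D^j\setminus K^j_2)\cap W^j$ lies within $1/j$ of $P^j$.
\end{enumerate}
By (a), (B1), and (B3) with $\rho=m$ and $d=\sqrt m$, the flows $\mu^j_s$ subconverge to an integral Brakke flow $\mu_s$ on $(0,2)$ with
\begin{equation}\label{infty}
\limsup_{\rho\to\infty}\rho^{-n}\mu_s(B_\rho)\le\omega_n,
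\end{equation}
locally uniformly in $s$. Its support contains $(0,1)$.

Let $v$ be defined by $\tau(v)=1/(1+\sigma)$. We have $|E_1^j|\le v$ and $I(E_2^j)\le1/j$. So $1_{E^j}$ subconverges weakly-$*$ to a function $u$ with $0\le u\le1$ and $\int u\le v$. By \eqref{swept}, (b) and (B1),
\begin{equation}\label{limswept}
\int_0^2\!\!\int\phi|H|\,d\mu_s\,ds\le\int\phi u\,dx\qquad\text{for all Borel }\phi\ge0 .
\end{equation}
Since $0\in L^j_1$, (b) also shows that $D^j$ subconverges locally smoothly to a set $D^\infty$ which is either empty or a half-space.

\subsection*{Step 2: The background splits off}
Suppose $D^\infty=\{y\le0\}$ in suitable coordinates $(x,y)$, and let $\Pi=\{y=0\}$. We claim that $\Pi\times(0,2)$ lies in the support of $\mu$.

If not, there are a time $s$ and a ball $B_{2b}$ centered on $\Pi$, say at the origin, which misses $L^j_s$ for large $j$. By (b) this ball meets $K^j_s$, so it lies in $K^j_s\subset K^j_0$. For $R>b$ consider
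\[
w(x)=\epsilon(|x|^{-n}-R^{-n}),\qquad b\le|x|\le R .
\]
Fix $\epsilon>0$, independent of $R$, so that $w\le b/2$ and $|Dw|^2<2/(n-1)$. Then
\[
\frac{w''}{1+w'^2}+\frac{(n-1)w'}{|x|}=\frac{n\epsilon}{|x|^{n+2}}\Big(\frac{n+1}{1+w'^2}-(n-1)\Big)>0,
\]
so the subgraph of $w$ has $H<0$.

Slide the graph of $w-c$ upwards, from $c=b$ to any fixed small $c>0$. For large $j$ it starts in the interior of $D^j$, its outer edge stays there, and its inner edge stays in $B_{2b}$. It cannot touch the mean convex hypersurface $M^j$ from inside at an interior point. So it stays in $K^j_0$. Letting $j\to\infty$ and then $c\to0$, we find $v\ge\int w\,dx$. But this integral grows like $\log R$, a contradiction.

By the claim, (B2) and Huisken's monotonicity formula,
\[
\int(4\pi h)^{-n/2}e^{-|z'-z|^2/4h}\,d\mu_s(z')\ge1\qquad\text{for all }z\in\Pi\text{ and small }h>0.
\]
Integrating against a nonnegative test function on $\Pi$ and letting $h\to0$ gives $\mu_s\ge[\Pi]$. Put $\mu'_s=\mu_s-[\Pi]$. By Theorem \ref{menne}, for almost every $s$ the mean curvature of $\mu_s$ vanishes almost everywhere on $\Pi$. So subtracting $[\Pi]$ changes neither side of Brakke's inequality, and $\mu'_s$ is an integral Brakke flow in $\{y\ge0\}$. In this case set $\theta=0$.

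If $D^\infty=\emptyset$, set $\mu'_s=\mu_s$ and $\theta=1$. In both cases \eqref{infty} and Lemma \ref{mono} give, for almost every $s$ and all $z,\rho$,
\begin{equation}\label{rem}
\rho^{-n}\mu'_s(B_\rho(z))\le\theta\omega_n+k(z,s),\qquad k(z,s)=\frac1n\int|z'-z|^{1-n}|H|\,d\mu_s(z').
\end{equation}
Since $u$ is bounded and integrable, \eqref{limswept} shows that $\int_0^2k(z,s)\,ds\to0$ as $|z|\to\infty$.

\subsection*{Step 3: The remainder is compact}
Fix $s_0>0$ with $3s_0+\tau(v)<1$. We claim that the time $s_0$ slice of the spacetime support of $\mu'$ is bounded.

Suppose it contains points $z_i\to\infty$. By \eqref{rem} and (B3), the translates of $\mu'$ by $-z_i$ subconverge to a flow $\bar\mu$. Its support contains $(0,s_0)$, so $\bar\mu_s\ne0$ for $s<s_0$. At almost every time, $\bar\mu_s$ is stationary by \eqref{limswept}, and $\bar\mu_s(B_\rho(z))\le\theta\omega_n\rho^n$ for all $z,\rho$ by \eqref{rem}.

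This is impossible if $\theta=0$. If $\theta=1$, the equality case of the monotonicity formula shows that $\bar\mu_s$ is a plane of multiplicity one for almost every $s<s_0$. The plane is static, because the measures of a Brakke flow with $H=0$ are nonincreasing.

Choose $j=j(i)$ so large that the translates of $\mu^j$ by $-z_i$ also converge to $\bar\mu$, that $B_2(z_i)\subset W^j\setminus D^j$, and that $|E^j\cap B_2(z_i)|\to0$. By (B4), for $s$ near $s_0/2$ the set $L^j_s\cap B_1(z_i)$ is a single, nearly flat graph passing close to $z_i$. By Proposition \ref{loc}(1),(2), one side of it lies in $K^j_s$, and hence in $E^j$. This is a contradiction.

\subsection*{Step 4: The remainder detaches and disappears}
By Step 3, the support of $\mu'$ at time $s_0$ lies in a smooth compact convex domain. If $D^\infty$ is a half-space, we take this domain in $\{y\ge0\}$; its flow then enters $\{y>0\}$ immediately. By (B2) there is thus a compact convex set $Y$, disjoint from $D^\infty$, whose interior contains the support of $\mu'$ at all times $s\ge2s_0$.

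Choose a compact convex set $Q$, also disjoint from $D^\infty$, with $Y\subset\operatorname{int}Q$ and $|Q\setminus Y|>v$. For large $j$, the connected set $Q\setminus Y$ misses $L^j_{2s_0}$ by (B1). Moreover
\[
|K^j_{2s_0}\cap Q|\le|E^j\cap Q|\le v+o(1).
\]
So $Q\setminus Y$ is not contained in $K^j_{2s_0}$, and must be disjoint from it. By Lemma \ref{life}, $K^j_s\cap Q$ is empty for $s>2s_0+\tau(v)+o(1)$. Hence $\mu'_s=0$ for $s>1-s_0$.

The support of $\mu$ contains $(0,1)$. It follows that $D^\infty$ is a half-space and that $\mu_s=[\Pi]$ on $(1-s_0,2)$. By (B4), $L^j_1$ converges smoothly and with multiplicity one to $\Pi$, as does $P^j$. So $(*)$ holds at $p_j$ for large $j$. This contradiction proves Theorem \ref{pot}. \qed

\section{Rapid Smoothing and Convergence to a Plane.}

\subsection{Proof of Corollary \ref{rapid}}
We may assume $\sigma$ is small. Fix a small $t_1\le\min\{\eta,T_\kappa,T_1\}$ and put $t_0=(1+\sigma)\tau(V)$. By Theorem \ref{main} and Proposition \ref{loc}(1), for $t_0\le t\le t_1$ the whole of $L_t$ is a $C^1$-small graph over $P$, hence also a graph over $P_t$.

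As $V\to0$, the domain $K_{t_0}$ is trapped between parallel domains of $D$ which converge smoothly to $D$. By comparison, $L_{t_1}\to P_{t_1}$ uniformly. The curvature of $L_{t_1}$ is bounded independently of $M$, so the convergence holds in $C^{1,\alpha}$ for every $\alpha<1$. Continuous dependence of the smooth flow on its initial data gives the claim on $[t_1,T_1]$. \qed

\subsection{Proof of Corollary \ref{plane}}
Let $t_0=(1+\sigma)\tau(V)$. For small $\eta$, Theorem \ref{main} and Proposition \ref{loc}(1) show that $L_{t_0}=\partial K_{t_0}$ is smooth and that $\nu\cdot e_{n+1}$ has a positive lower bound on it. So it is an entire Lipschitz graph. Large spheres used as barriers show that its height tends to $0$ at infinity.

By \cite{EH1,EH2} it has a smooth graphical flow $f(x,t)$ for all later times, whose curvature and its derivatives tend to zero. Comparison with vertical translates shows that this is the level set flow. We have $f_t=a^{ij}f_{ij}$ with $0\le(a^{ij})\le\mathrm{Id}$ and $\operatorname{tr}a\ge n-1$. For any such coefficients
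\[
w=s^{-(n-1)/2}e^{-|x|^2/4s},\qquad s=1+t-t_0,
\]
is a supersolution. Therefore $|f|\le\epsilon+C_\epsilon w$ for every $\epsilon>0$, and $f\to0$ uniformly. \qed

\section{Explicit Examples and Sharpness.}

We use coordinates $(x,y)\in\R^n\times\R$. The regions $\{|x|\le\rho(y,t)\}$ form a weak set flow when
\begin{equation}\label{rot}
\rho_t\le\frac{\rho_{yy}}{1+\rho_y^2}-\frac{n-1}\rho .
\end{equation}

\subsection{Sharpness of the waiting times}
Let $D$ be a ball and $U=\R^{n+1}$. Let $K$ be the union of $D$ and a distant ball of volume $V$. Then $L_t$ is not graphical for $t\le\tau(V)$, and it is singular at $t=\tau(V)$. Joining the balls by a thin string, as in \cite{BHH} and \cite[Section 7]{Mra}, gives connected 2-convex examples of nearly the same volume. Their flows contain the flow of the small ball.

For the plane, take $U=B^n_3\times\R$ and $r=\frac14$. Let $\phi\ge0$ be smooth and compactly supported, with $D^2\phi<0$ on $\overline{B^n_3}$. Let $K$ be the subgraph of $\epsilon\phi$ together with a ball of volume $\sqrt\epsilon$ centered at $e_{n+1}$. Then $V=(1+o(1))\sqrt\epsilon$, and $T_\kappa$ is comparable to $1/\log(1/\epsilon)$, which is much larger than $\tau(V)$. So the time interval in Theorem \ref{main} is nonempty, and its lower endpoint is again asymptotically sharp. One may add strings of any height, area and topology over $B_1^n$ at an arbitrarily small cost in volume.

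Next we construct a barrier for thin plates, modeled on the grim reaper. For small $w>0$ let
\begin{equation}\label{plate}
\rho^2=G=1-(4/w+2n)t+w\log\cos(y/w).
\end{equation}
In terms of $G$, inequality \eqref{rot} reads
\[
G_t\le\frac{4GG_{yy}-2G_y^2}{4G+G_y^2}-2(n-1).
\]
It holds because $0\le G\le1$ and $G_{yy}=-(1+G_y^2)/w$. This flow starts inside $\overline{B^n_1}\times[-\frac{\pi w}2,\frac{\pi w}2]$. For $t\le w/20$ it contains the core
\begin{equation}\label{core}
\{|x|\le\tfrac12,\ |y|\le\tfrac{\pi w}2-e^{-1/(2w)}\}.
\end{equation}
A convex plate of this size has potential at most $Cw$. So the linear dependence on $I(E_2)$ in Theorem \ref{pot} is also optimal.

\subsection{Proof of Theorem \ref{counter}}
We stack thin plates and join them by necks which are slightly wider than catenoids. The necks expand and fill the gaps before the plates have time to retract.

\emph{The necks.} Let $\psi$ be the even solution of $\psi''=(n-1)(1+\psi'^2)/\psi$ with $\psi(0)=1$, so that $1+\psi'^2=\psi^{2n-2}$. For small $\epsilon>0$ and $b=b(t)>\epsilon$, put
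\begin{equation}\label{neck}
\rho(y,t)=b\,\psi(z),\qquad z=y/\sqrt{\epsilon b},\qquad\lambda^2=b/\epsilon .
\end{equation}
Then \eqref{rot} becomes
\[
b'\,\big(\psi-\tfrac12z\psi'\big)\le\frac{(n-1)(\lambda^2-1)}{b\,\psi\,(1+\lambda^2\psi'^2)} .
\]
There is $z_1$ in the domain of $\psi$ such that $\psi-\frac12z\psi'\le0$ for $|z|\ge z_1$. For $|z|\le z_1$ the right side is at least a fixed multiple of $(b-\epsilon)/b^2$. So \eqref{rot} holds if $b'=c(n)(b-\epsilon)/b^2$.

We take this solution with $b(0)=\epsilon(1+\epsilon^2)$. The initial neck then has $H\ge-(n-1)\epsilon$. It is the region $\{|y|\ge g(|x|)\}$, where $g=0$ on $[0,b(0)]$ and, beyond this interval,
\[
g'(\rho)=(1+\epsilon^2)^{-1/2}\big((\rho/b(0))^{2n-2}-1\big)^{-1/2}.
\]

Fix a small $\gamma>0$, depending on $\delta$ and $n$, and define $\ell$ by $\gamma\ell^n=\epsilon^{n-1}$. Define $\hat g\le g$ by multiplying $g'$ by a standard cutoff which equals $1$ up to $\ell/2$ and vanishes beyond $\ell$. Put $d=\hat g(\ell)$. On $\ell/2\le|x|\le\ell$ the graph of $\hat g$ has $|H|\le C\epsilon^{n-1}\ell^{-n}=C\gamma$.

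The height $d$ is comparable to $\epsilon$ if $n\ge3$, and to $\epsilon\log(1/\epsilon)$ if $n=2$. In both cases, as $\epsilon\to0$,
\begin{equation}\label{scales}
\epsilon^2\log(1/\epsilon)\ll\ell^2\ll d\ll1,\qquad c\gamma\ell^2\le g(2\ell)-d\le C\gamma\ell^2 .
\end{equation}

\emph{The domain.} Let $w=\gamma d$. A plate is a smooth convex domain lying between $\overline{B^n_1}\times J$ and $B^n_{3/2}\times J$, where $J$ is a closed interval of length $\pi w$. Stack plates with gaps of width $2d$, inside $\{|y|\le1\}$ and across all of $\{|y|\le\frac12\}$. In every gap, at each point of $3\ell\mathbb Z^n\cap B^n_{1/3}$, insert a translate of $\{|x|\le\ell,\ \hat g(|x|)\le|y|\le d\}$.

The result is a smooth connected domain $Z\subset B_2$ with $H\ge-C(\gamma+\epsilon)$. The plates have total volume at most $C\gamma$. Each neck has volume $2\omega_n\int\rho^n\hat g'\,d\rho\le C\gamma\ell^{n+2}$, and there are at most $C/(d\ell^n)$ necks. By \eqref{scales}, we get $|Z|\le\delta$ and $H\ge-\delta$ for small $\gamma$ and $\epsilon$.

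\emph{The flow.} Place a copy of the barrier \eqref{plate} in each plate. In each neck place a copy of \eqref{neck}, truncated at $|y|=g(2\ell)$. All these barriers start inside $Z$. Let $t_1$ be the time at which $b=2\sqrt n\,\ell$. Integrating the equation for $b$ gives
\[
t_1\le C\big(\epsilon^2\log(1/\epsilon)+\ell^2\big)\ll w .
\]

For $t\le t_1$, the end discs of each truncated neck have radius at most $C\ell$. Indeed, the radius starts at $2\ell$, does not increase while $z\ge z_1$, and is at most $b\psi(z_1)$ afterwards. By \eqref{scales}, these discs lie at a depth comparable to $\gamma\ell^2$ inside the plates, and $e^{-1/(2w)}\ll\gamma\ell^2\ll w$. So they stay in the interior of the cores \eqref{core}.

The union of all the barriers is therefore a weak set flow on $[0,t_1]$, and it is contained in $F_t(Z)$. At time $t_1$, every neck has radius at least $2\sqrt n\,\ell$ at every height. The necks and cores then cover $B^n_{1/4}\times[-\frac12,\frac12]$. Thus $B_{1/4}\subset F_{t_1}(Z)$. \qed

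Adding a scaled copy of $Z$, away from $P$, to any of the examples of Section 7.1 shows that Theorems \ref{main} and \ref{pot} fail if $H\ge0$ is replaced by $H\ge-\delta$ in Definition \ref{class}.

\end{document}
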